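\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\la{\lambda}
\def\D{\Delta}
\def\G{\Gamma}
\def\ts{{\mathsf s}}
\def\tb{{\mathsf t}}

\title[Schaper numbers]{The partitions of Schaper number at least three at an odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd prime $p$ we determine the Specht modules whose bilinear form is divisible by $p^3$, which solves a classification problem left open by Jolliffe and Martin. The proof rests on an upper and a lower bound for the power of $p$ dividing the form, both valid for all primes and all exponents.
\end{abstract}

\section{Schaper numbers}

Our main result is this classification.

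\begin{theorem}\label{main}
Let $p$ be an odd prime and $\la$ a partition with $m_t$ parts equal to $t$. Let $\nu(\la)$ be the exponent of $p$ in the greatest common divisor of the inner products $\langle e_\ts,e_\tb\rangle$ of polytabloids of shape $\la$. Call a collection of $j(p-1)+1$ parts of $\la$ a \emph{$j$-cluster} if any two of them differ by less than $j$.

Then $\nu(\la)\ge3$ if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $\la$ has three disjoint $1$-clusters;
\item[(b)] $\la$ has a $2$-cluster with fewer than $p$ parts equal to $1$, and a $1$-cluster disjoint from it;
\item[(c)] $\la$ has a $3$-cluster with fewer than $p$ parts equal to $1$ and at least $p$ parts equal to one number $t\ge3$;
\item[(d)] for some $t\ge2$ either $m_t\ge2p$ or $\min(m_t,m_{t+1})\ge p$;
\item[(e)] for some $t\ge3$ with $m_t\ge p$ one has
\[
m_t+\min(m_{t-1},m_{t+1})\ge2p-1,\qquad \max(m_{t-2}+m_{t-1},\,m_{t+1}+m_{t+2})\ge p-1 .
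\]
\end{itemize}
\end{theorem}

\bigskip

The number $\nu(\la)$ is the \emph{Schaper number} of $\la$. It is the index of the first nonzero layer of the Jantzen--Schaper filtration of the Specht module $S^\la$, so the bounds on decomposition numbers given by the sum formula can be divided by it. The problem of finding it goes back to James, who proved \cite[10.4]{J78} that
\begin{equation}\label{james}
\sum_t v(m_t!)\;\le\;\nu(\la)\;\le\;\sum_t t\,v(m_t!),
\end{equation}
where $v$ is the $p$-adic valuation. In particular $\nu(\la)\ge1$ exactly when $\la$ has a $1$-cluster. Fayers \cite{F03} described the partitions with $\nu(\la)\ge2$. Jolliffe and Martin \cite{JoM} described those with $\nu(\la)\ge3$ and those with $\nu(\la)\ge4$ for $p=2$. For odd $p$ they gave a list of conditions \cite[Theorem 17]{JoM} and left the characterisation of $\nu(\la)\ge3$ as a conjecture.

Conditions (a)--(d) are of the kind considered in these papers. For odd $p$ they do not account for everything: the partition $(4,3^{2p-2},2,1^{p-2})$ satisfies (e) and none of (a)--(d). The restriction on the parts equal to $1$ in (c) is also needed, since $\nu(3^p,2^{p-2},1^p)=2$. We prove both directions of Theorem~\ref{main} without using the results of \cite{JoM}.

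\bigskip

From now on $p$ is any prime, unless it is said to be odd. We call $t$ \emph{singular} if $m_t\ge p$. For a finite interval $I$ of positive integers put $m(I)=\sum_{t\in I}m_t$, and call $I$ \emph{heavy} if $m(I)>(p-1)|I|$. A heavy interval contains a singular number, and it stays heavy when a nonsingular endpoint is deleted. The length of column $u$ of $\la$ is $\mu_u=m_u+m_{u+1}+\cdots$.

Two general estimates underlie Theorem~\ref{main}.

\begin{theorem}\label{lower}
Suppose $\la$ has a $j$-cluster in which one number $t\ge j$ occurs at most $2p-1$ times and every other number occurs at most $p-1$ times. Then $\nu(\la)\ge j$.
\end{theorem}

\begin{theorem}\label{upper}
For every partition $\la$,
\[
\nu(\la)\;\le\;\sum_{I\ \mathrm{heavy}} v\Bigl(\frac{p\,|I|}{m(I)+|I|}\Bigr).
\]
\end{theorem}

The cases $j=1$ and $j=2$ of Theorem~\ref{lower} are due to James and Fayers. Theorem~\ref{upper} comes from James's ladders \cite{J76}. The idea of bounding $\nu$ through the regularisation defined by these ladders appears in \cite{F03,JoM}, and a related count for the Fock space is in \cite{F07}.

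\bigskip

In Sections~\ref{sec:div}--\ref{sec:trunc} we express $\nu(\la)$ through a product of minors and prove Theorem~\ref{lower}. Section~\ref{sec:small} treats five particular shapes, and Section~\ref{sec:ladders} contains the proof of Theorem~\ref{upper}. The final section assembles these results.

\bigskip

We do not obtain a formula for $\nu(\la)$ in general, but the two estimates give exact values of any size.

\begin{corollary}
\begin{itemize}
\item[(i)] Suppose $t$ is the only singular number, $m_t<2p$, and some heavy interval has at least $t$ elements. Then $\nu(\la)=t$.
\item[(ii)] If $j\le t$ and $j<p$, then $\nu\bigl(t^p,(t-1)^{p-1},\dots,(t-j+1)^{p-1}\bigr)=j$.
\end{itemize}
\end{corollary}
\begin{proof}
In (i) we may shorten the interval to exactly $t$ elements. Then Theorem~\ref{lower} and \eqref{james} apply. In (ii) the lower bound is Theorem~\ref{lower}. The heavy intervals are $[t-i+1,t]$ for $1\le i\le j$, and each contributes $1$ to the sum in Theorem~\ref{upper}.
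\end{proof}

For example, at $p=5$ the partition $(9^5,8^4,7^4,6^4)$ has Schaper number $4$, while \eqref{james} only places it between $1$ and $9$.

\section{Divided powers}\label{sec:div}

Let $(x_{ij})$ be an $N\times N$ matrix of variables with $N\ge\la_1$, and let $\D_t$ be its leading $t\times t$ minor, with $\D_0=1$. Put $\partial_{ij}=\partial/\partial x_{ij}$ and
\[
P_\la=\prod_t\D_t^{m_t}.
\]
This polynomial is homogeneous of degree $\mu_u$ in row $u$ and in column $u$.

\begin{definition}
The ring $\G$ is the $\Z_{(p)}$-span of the divided monomials $x^M/M!=\prod x_{ij}^{M_{ij}}/M_{ij}!$.
\end{definition}

It contains $\Z[x]$ and is stable under the $\partial_{ij}$. If $C$ is a ring of polynomials or Laurent polynomials over $\Z$, the multinomial theorem shows that $C\otimes\G$ is stable under $C$-linear substitutions of the variables.

\begin{proposition}\label{basic}
\begin{itemize}
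\item[(i)] $\nu(\la)$ is the largest $e$ such that $P_\la\in p^e\G$.
\item[(ii)] If the parts of $\la$ are divided between $\kappa$ and $\kappa'$, then $\nu(\la)\ge\nu(\kappa)+\nu(\kappa')$.
\item[(iii)] Deleting the first column of $\la$ does not increase $\nu$.
\end{itemize}
\end{proposition}

Statements (ii) and (iii) are the row and column removal principles of \cite{F03}.

\begin{proof}
Fix tableaux $\ts$ and $\tb=w\ts$. Let $a(k)$ and $b(k)$ be the columns of the entry $k$ in $\ts$ and $\tb$, and let $M_{ij}$ count the $k$ with $a(k)=i$, $b(k)=j$. A tabloid occurs in both $e_\ts$ and $e_\tb$ exactly when $a$ and $b$ map its row $r$ bijectively to $[1,\la_r]$ for each $r$. It then defines permutations $\sigma_r=ba^{-1}$ whose matrices add up to $M$. Each such family of permutations comes from $M!$ tabloids. The two coefficients of the tabloid have product $\operatorname{sgn}w\prod_r\operatorname{sgn}\sigma_r$. Hence
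\[
\langle e_\ts,e_\tb\rangle=\pm M!\,[x^M]P_\la .
\]
Every nonnegative integer matrix with row and column sums $\mu_u$ occurs as $M$. This proves (i), and (ii) follows because $\G$ is a ring.

If $\kappa$ is $\la$ without its first column, then $P_\la=x_{11}^{\mu_1}P_\kappa(x')$, where $x'_{ij}=x_{ij}-x_{i1}x_{1j}/x_{11}$ for $i,j\ge2$. This substitution is linear over the Laurent polynomials in the first row, which gives (iii).
\end{proof}

\section{Shortening a part}\label{sec:short}

The operators in the next proof are similar to the lowering operators of Carter and Lusztig \cite{CL}.

\begin{proposition}\label{shorten}
Let $\kappa$ be obtained from $\la$ by replacing one part $t$ with $t-1$. Using the multiplicities of $\la$, put
\[
D_b=(m_b+1)+\cdots+(m_{t-1}+1),\qquad 1\le b<t .
\]
If $p\nmid D_b$ whenever $m_b>0$, then $\nu(\la)\ge\nu(\kappa)$.
\end{proposition}
\begin{proof}
Let $a_k$ consist of the first $t-1$ entries of column $k$, and write $a_t=\sum_{k<t}y_ka_k$. By Cramer's rule $F_k=y_kP_\kappa$ is a polynomial, and
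\[
P_\la=P_\kappa\,\D_t/\D_{t-1}=x_{tt}P_\kappa-\sum_{k<t}x_{tk}F_k .
\]
It is enough to show that each $F_b$ lies in $p^{\nu(\kappa)}\G$.

The derivations $R_{kb}=\sum_ix_{ik}\partial_{ib}$ preserve $\G$. For distinct $k,b\le t$ they kill $\D_u$ for all $u\ge t$. The remaining factor $Q=\D_{t-1}\prod_{u<t}\D_u^{m_u}$ of $P_\kappa$ depends only on $a_1,\dots,a_{t-1}$, so
\[
R_{tb}Q=\sum_{k<t}y_kR_{kb}Q\qquad(b<t).
\]
Here $R_{kb}Q=0$ for $k<b$, and $R_{bb}Q=(1+m_b+\cdots+m_{t-1})Q$. For $b<k<t$, differentiating $a_t=\sum y_ia_i$ gives $R_{kb}y_k=-y_b$, and so
\begin{equation}\label{leib}
R_{kb}F_k=y_kR_{kb}P_\kappa-F_b .
\end{equation}
Combining these identities we get
\begin{equation}\label{rec}
D_bF_b=R_{tb}P_\kappa-\sum_{b<k<t}R_{kb}F_k .
\end{equation}

Now use descending induction on $b$. If $m_b>0$ or $b=t-1$, then $D_b$ is a unit and \eqref{rec} applies. Otherwise $\D_b$ is not a factor of $P_\kappa$, so $R_{b+1,b}P_\kappa=0$, and \eqref{leib} gives $F_b=-R_{b+1,b}F_{b+1}$.
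\end{proof}

\section{Truncated classes}\label{sec:trunc}

\begin{definition}
An element of $\G/p\G$ is \emph{truncated} if it is a combination of divided monomials with all exponents less than $p$.
\end{definition}

The truncated elements form the image $T\cong\F_p[x]/(x_{ij}^p)$ of $\Z[x]$. They are also the common kernel of the operators $\partial_{ij}^p$ on $\G/p\G$.

\begin{proposition}\label{trunc}
Suppose the largest part $t$ of $\la$ is its only singular number. Let $\la^\flat$ be obtained by replacing $p$ parts $t$ with $t-1$. If $\nu(\la)\ge e$ and $\nu(\la^\flat)\ge e$, then the class $\xi$ of $p^{-e}P_\la$ in $\G/p\G$ is truncated.
\end{proposition}
\begin{proof}
Take $N=t$ and suppose that $\xi$ is not truncated. Choose $(a,b)$ with $\eta=\partial_{ab}^p\xi\ne0$ and $a+b$ maximal.

Let $U$ be the substitution which adds $\tau$ times row $i$ to row $k$, where $i<k$ and $\tau$ is an indeterminate. It fixes $\xi$, and it commutes with $\partial_{ab}$ if $i\ne a$. If $i=a$, the chain rule gives
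\[
\partial_{ab}^p\,U=U(\partial_{ab}+\tau\partial_{kb})^p=U(\partial_{ab}^p+\tau^p\partial_{kb}^p)
\]
modulo $p$. By maximality $U\eta=\eta$ in both cases. So $\eta$ is a highest weight vector in a rational representation of $GL_N$ in characteristic $p$, and its weight is dominant. In other words, its row degrees are weakly decreasing. These degrees are the $\mu_u$, with $p$ subtracted from $\mu_a$. Since no $u<t$ is singular, this forces $a=t$. In the same way $b=t$. But
\[
\partial_{tt}^pP_\la=m_t(m_t-1)\cdots(m_t-p+1)\,P_{\la^\flat}\in p^{e+1}\G ,
\]
so $\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We use induction on $j$. The case $j=1$ is in \eqref{james}, so let $j\ge2$. Note that $t$ must occur at least $p$ times in the cluster. By Proposition~\ref{basic} we may assume that $\la$ is the cluster and that $t=j$. The parts then lie in an interval $[u,u+j-1]$ with $1\le u\le j$.

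First we reduce to $u=1$. Suppose $u\ge2$. Define the \emph{deficit} of $k\in[u,u+j-1]$ as $2p-1-m_k$ if $k=j$, and as $p-1-m_k$ otherwise. The deficits are nonnegative and add up to $p-1$. For $k=u,\dots,u+j-2$ in turn, shorten parts $k+1$ to $k$ until $k$ has deficit zero. There are enough parts for this, because the total deficit stays $p-1$. Before each step $D_b\equiv m_k+1\not\equiv0\pmod p$ for $u\le b\le k$, and $m_b=0$ for $b<u$. So $\nu$ does not increase, by Proposition~\ref{shorten}. At the end the whole deficit sits at $u+j-1\ne j$, and no part has this size. We have reached a cluster of the same kind in $[u-1,u+j-2]$.

Now let $u=1$. At least $(j-1)(p-1)+1$ parts of $\la$ lie in $[2,j]$. At least as many parts of $\la^\flat$ lie in $[1,j-1]$, and among them $j-1$ occurs at most $2p-1$ times. By induction $\nu(\la)$ and $\nu(\la^\flat)$ are at least $j-1$, so the class of $p^{1-j}P_\la$ is truncated. Its degree in the $j$ variables of the first row is $j(p-1)+1$. Hence it is zero.
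\end{proof}

\section{Five shapes}\label{sec:small}

\begin{proposition}\label{five}
If $p$ is odd, each of the following partitions has $\nu\ge3$:
\begin{itemize}
\item[(i)] $(2^{2p})$;
\item[(ii)] $(3^p,2^p)$;
\item[(iii)] $(4^p,2^{2p-2})$;
\item[(iv)] $(4,3^{2p-2},2^m,1^{p-1-m})$ for $1\le m\le p-1$;
\item[(v)] $(5^{p-2},4,3^{2p-2},2^{p-2})$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The coefficients of $\D_2^{2p}$ on divided monomials are $\pm(2p)!\,k!\,(2p-k)!$.

(ii) Let $H_b$ be $\D_2$ with column $b$ replaced by column $3$. A linear substitution in (i) gives $(\D_2+\tau_1H_1+\tau_2H_2)^{2p}\in p^3\G[\tau_1,\tau_2]$. For $r_1+r_2+r_3=p$ the multinomial coefficient $(2p)!/r_1!\,r_2!\,(p+r_3)!$ has valuation at most $1$. Hence $H_1^{r_1}H_2^{r_2}\D_2^{p+r_3}\in p^2\G$. Since $\D_3=x_{33}\D_2-x_{31}H_1-x_{32}H_2$,
\[
\D_3^p\D_2^p=p!\sum_{r_1+r_2+r_3=p}\pm\frac{x_{31}^{r_1}x_{32}^{r_2}x_{33}^{r_3}}{r_1!\,r_2!\,r_3!}\,H_1^{r_1}H_2^{r_2}\D_2^{p+r_3}\in p^3\G .
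\]

(iii) Put $z=(x_{11}x_{12}x_{21}x_{22})^{p-1}$. The coefficient of $z$ in $\D_2^{2p-2}$ is divisible by $p$. Every other monomial there has two exponents at least $p$, and so lies in $p^2\G$. As $\D_4^p\in p\G$, it remains to show that $z\D_4^p\in p^2\G$.

The terms of $\D_4^p$ free of the four variables of $z$ add up to a product of $p$th powers of two $2\times2$ minors, which lies in $p^2\G$. Any other term either has four exponents equal to $p$, or has coefficient divisible by $p$. In the second case its product with $z$ also has an exponent at least $p$. This proves (iii).

(iv) Let $\kappa$ be the partition without its part $4$. Theorem~\ref{lower} with $j=2$ applies to $\kappa$ and to $\kappa^\flat=(3^{p-2},2^{p+m},1^{p-1-m})$. So the class $\xi$ of $p^{-2}P_\kappa$ is truncated. It has degree $3(p-1)$ in the first row and in the first column. Writing $a,b,c,d$ for $x_{22},x_{23},x_{32},x_{33}$, we therefore have
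\[
\xi=(x_{11}x_{12}x_{13}x_{21}x_{31})^{p-1}\eta,\qquad
\eta=\sum_{k=m}^{p-1}\eta_k\,a^{p-1+m-k}(bc)^kd^{p-1-k}.
\]
The derivation $\sum_jx_{2j}\partial_{3j}$ kills $\xi$, so $a\partial_c+b\partial_d$ kills $\eta$ in $T$. This says that $(k+1)(\eta_{k+1}-\eta_k)=0$ for $m\le k\le p-2$. Thus all $\eta_k$ are equal, and $(ad-bc)\eta$ telescopes to zero in $T$. Modulo the five variables in front of $\eta$ we have $\D_4\equiv-x_{14}x_{41}(ad-bc)$. Hence $\D_4\xi=0$.

(v) Theorem~\ref{lower} with $j=2$ also applies to $\kappa=(3^{2p-2},2^{p-2})$ and $\kappa^\flat$. So the class of $p^{-2}P_\kappa$ is truncated, and so is its product $\xi$ with $\D_4\D_5^{p-2}$. We must show that $\xi=0$.

The row degrees and the column degrees of $\xi$ are
\[
4p-5,\quad4p-5,\quad3p-3,\quad p-1,\quad p-2 .
\]
Let $A$ be the upper left $3\times3$ block of variables and $B$ the lower right $2\times2$ block. Each monomial of $\xi$ satisfies
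\begin{equation}\label{deg}
\deg_A=9p-10+\deg_B .
\end{equation}
Let $\omega=\prod_{i,j\le3}x_{ij}^{p-1}$. It is the only truncated monomial in $A$ of degree at least $9p-9$. The derivations $E_{ab}=\sum_jx_{aj}\partial_{bj}$ with $a<b$ kill both $\xi$ and $\omega$ in $T$.

We claim that every variable of $A$ kills $\xi$. For $x_{11}$ this follows from (iv) with $m=p-2$. Exchanging the first two rows or columns changes $\xi$ at most by a sign, so the claim holds for $x_{ij}$ with $i,j\le2$. Suppose it fails, and take $x_{ij}$ in $A$ with $x_{ij}\xi\ne0$ and $i+j$ minimal. After transposing we may assume $i=3$. By \eqref{deg},
\[
x_{3j}\xi=\omega\,(x_{34}g+x_{35}g'),
\]
where $g,g'$ involve neither $A$ nor row $3$. For $a=1,2$ we have $E_{a3}(x_{3j}\xi)=x_{aj}\xi=0$, that is, $x_{a4}g+x_{a5}g'=0$. Every variable in these two equations lies in row or column $4$ or $5$, where the degrees are less than $p$. So the equations hold in the polynomial ring, and they give $g=g'=0$. This proves the claim.

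It follows that $\xi=\omega f$, where $f$ involves neither $A$ nor row $3$. By \eqref{deg}, $f$ is homogeneous of degree one in $B$. For $a=4,5$ the equation $E_{3a}\xi=0$ reads $x_{34}\partial_{a4}f+x_{35}\partial_{a5}f=0$. So all derivatives of $f$ in the variables of $B$ vanish, and $f=0$.
\end{proof}

\section{Rigid chains}\label{sec:ladders}

The node in row $i$ and column $u$ has content $u-i$, and its residue is its content modulo $p$. For a diagram with at most $N$ columns put $\ell_u=\mu_u+N-u$. The lowest node of column $u$ then has content $N-\ell_u$.

We need the following facts about $S^\la_\Q$, where $|\la|=n$. Order the standard tableaux so that $\ts<\tb$ when the largest entry placed differently in the two lies in a higher row of $\ts$. Orthogonalising the $e_\tb$ in this order gives Young's seminormal basis $f_\tb$ \cite[\S25]{J78}. The Jucys--Murphy element $L_k=\sum_{i<k}(i\;k)$ multiplies $f_\tb$ by the content $c_k$ of the node containing $k$ \cite{Mu}. On the unit vectors $g_\tb=f_\tb/\|f_\tb\|$ the transposition $s=(k\;k+1)$ acts by
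\begin{equation}\label{young}
s\,g_\tb=d^{-1}g_\tb+\sqrt{1-d^{-2}}\;g_{s\tb},\qquad d=c_{k+1}-c_k .
\end{equation}

Finally, fix a removable node in column $u$. For $\tb$ with $n$ in that node, let $\tb'$ be $\tb$ without $n$. The linear map $f_{\tb'}\mapsto f_\tb$ sends $e_{\tb'}$ to the orthogonal projection of $e_\tb$ on the corresponding eigenspace of $L_n$. By James and Murphy \cite{JM}, it multiplies the form by $\prod h/(h-1)$, taken over the hook lengths $h$ of the nodes above the removed one. This product equals
\begin{equation}\label{gamma}
\ell_u\prod_{u<k\le N}\frac{\ell_u-\ell_k-1}{\ell_u-\ell_k}.
\end{equation}

\begin{definition}
Consider a chain of diagrams $\kappa=\la^0\subseteq\cdots\subseteq\la^q=\la$ in which the nodes added at each step share one residue. It is \emph{rigid} if no other chain ending in $\la$ adds the same numbers of nodes with the same residues.
\end{definition}

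If step $r$ adds nodes in the set of columns $J$, we put
\[
\Theta_r=\prod_{u\in J}\Bigl(\ell_u\prod_{u<k\le N,\ k\notin J}\frac{\ell_u-\ell_k-1}{\ell_u-\ell_k}\Bigr),
\]
with the $\ell_u$ taken from $\la^r$.

\begin{proposition}\label{chain}
For a rigid chain, $\nu(\la)\le\nu(\kappa)+\sum_rv(\Theta_r)$.
\end{proposition}
\begin{proof}
Fill $\la\setminus\kappa$ with $|\kappa|+1,\dots,n$, step by step, and within each step from the lowest node to the highest. This extends each standard $\kappa$-tableau $\ts$ to a standard $\la$-tableau $\hat\ts$. Let $z_\ts$ be the orthogonal projection of $e_{\hat\ts}$ on the span of the seminormal vectors of all such extensions.

We show that $z_\ts\in S^\la_{\Z_{(p)}}$. Let $\pi$ be the projection on the span of those $f_\tb$ in which every entry $k>|\kappa|$ has the same residue as in $\hat\ts$. By the Chinese remainder theorem, $\pi$ is a polynomial over $\Z_{(p)}$ in the $L_k$. The vector $e_{\hat\ts}$ involves only the $f_\tb$ with $\tb\le\hat\ts$. If such an $f_\tb$ survives $\pi$, then by rigidity $\tb$ follows our chain. Our filling is the smallest one that does so, hence $\tb$ agrees with $\hat\ts$ outside $\kappa$. Therefore $z_\ts=\pi e_{\hat\ts}$, as required.

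Let $W$ be the product of $1+1/(\ell_u-\ell_k)$ over all steps and all pairs $u<k$ in the set $J$ of that step. Within a step the nodes are removed from right to left, so \eqref{gamma} gives
\[
\langle z_\ts,z_{\ts'}\rangle=W^{-1}\prod_r\Theta_r\cdot\langle e_\ts,e_{\ts'}\rangle .
\]

Let $Y$ be the sum of the permutations that fix $1,\dots,|\kappa|$ and preserve the set of entries of each step. Consider one step with $b$ nodes. To each of the $b!$ orderings of their contents attach the positive weight
\[
w=\prod_{i<k}\Bigl(1+\frac1{c_k-c_i}\Bigr).
\]
The sum of the weights is the antisymmetrisation of $\prod_{i<k}(c_k-c_i+1)$ divided by $\prod_{i<k}(c_k-c_i)$, so it equals $b!$. By \eqref{young}, the invariants in the span of the corresponding vectors $g_\tb$ form the line through the vector with coordinates $\sqrt w$. The sum of the $b!$ permutations is $b!$ times the projection on this line, so its diagonal entries are the weights $w$.

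Taking all steps together we obtain
\[
\langle Yz_\ts,z_{\ts'}\rangle=W\langle z_\ts,z_{\ts'}\rangle=\prod_r\Theta_r\cdot\langle e_\ts,e_{\ts'}\rangle .
\]
The left side has valuation at least $\nu(\la)$ for all $\ts,\ts'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Give the node $(i,u)$ the index $i+(p-1)u$. The nodes of one index form a ladder and share a residue. Let $\la^r$ consist of the nodes of $\la$ of index at most $r$.

This chain is rigid. In any chain with the same sizes and residues, the nodes added at one step are pairwise nonadjacent. Suppose the nodes added before step $r$ have index less than $r$. A new node other than $(1,1)$ is adjacent to one of them, so its index is less than $r+p$. The index is congruent to $r$, hence at most $r$. By induction this holds at every step. The sum of all indices depends only on $\la$, so equality holds throughout.

Put $s_u=\mu_u+(p-1)u$, and take $N$ so large that $(p-1)N$ exceeds the index of every node of $\la$. Column $u$ grows at step $r$ exactly when $(p-1)u<r\le s_u$. A column $k>u$ fails to grow at that step in two disjoint cases: $r\le(p-1)k$ and $r>s_k$.

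In the first case $k\ge k_0=\lceil r/(p-1)\rceil$, and column $k$ of $\la^r$ is empty. For fixed $u$ and $r$, the product of $\ell_u$ and the factors with $k\ge k_0$ telescopes to
\[
\ell_u-\ell_{k_0}-1=r-(p-1)k_0-1+p(k_0-u).
\]
This is a unit, because $-(p-1)\le r-(p-1)k_0-1\le-1$.

In the second case $\ell_u-\ell_k=r-s_k+p(k-u)$. For fixed $u<k$ with $s_u>s_k$, the factors with $s_k<r\le s_u$ telescope to
\[
\frac{p(k-u)}{s_u-s_k+p(k-u)}=\frac{p\,|I|}{m(I)+|I|},\qquad I=[u,k-1].
\]
The condition $s_u>s_k$ says precisely that $I$ is heavy. Now apply Proposition~\ref{chain} with $\kappa$ empty.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}
We begin with sufficiency. By Proposition~\ref{basic} we may discard parts and delete first columns. Conditions (a) and (b) suffice by Theorem~\ref{lower} and Proposition~\ref{basic}(ii). Condition (d) suffices by Proposition~\ref{five}(i),(ii).

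Assume (c), with $\la$ equal to the cluster. If neither (d) nor Theorem~\ref{lower} with $j=3$ applies, there are two singular numbers, both at least $2$ and differing by $2$. So we may take $\la=(4^a,3^b,2^c)$ with $a,c\ge p$ and $a+b+c=3p-2$. While $a>p$, shorten a part $4$; here $D_3=b+1<p$ and $p<D_2=b+c+2<2p$. Then, while $b>0$, shorten a part $3$; here $p<D_2=c+1<2p$. Propositions~\ref{shorten} and~\ref{five}(iii) give $\nu(\la)\ge\nu(4^p,2^{2p-2})\ge3$.

Assume (e). If $m_t\ge2p-1$ then (c) holds. So let $m_t\le2p-2$, and reduce to $t=3$. There are two cases.

If $m_1+m_2\ge p-1$, discard parts so that none exceeds $4$ and
\[
m_1+m_2=p-1,\qquad m_2+m_3\ge2p-1,\qquad m_3+m_4=2p-1 .
\]
While $m_4>1$, shorten a part $4$. Before each step $p\le m_3\le2p-3$, so $p<D_3<2p<D_2<D_1<3p$. We arrive at a partition in Proposition~\ref{five}(iv).

If $m_4+m_5\ge p-1$, discard parts so that all lie in $[2,5]$ and
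\[
m_4+m_5=p-1,\qquad m_3+m_4\ge2p-1,\qquad m_2+m_3=2p-1 .
\]
If $m_5=0$ then (c) holds, so let $m_5\ge1$; then $m_3\ge p+1$. While $m_5>1$, shorten a part $5$; here $D_4<p$ and $2p<D_3<D_2<3p$. Then, while $m_3>p+1$, shorten a part $3$; here $D_2<p$. We arrive at $\rho_1$, where
\[
\rho_\beta=(5^\beta,4^{p-1-\beta},3^{p+\beta},2^{p-2}),\qquad1\le\beta\le p-2 .
\]
With $N=5$, the partition $\rho_\beta$ has
\[
(\ell_1,\dots,\ell_5)=(3p+\beta+1,\ 3p+\beta,\ 2p+\beta+1,\ p,\ \beta).
\]
For $\beta\ge2$ remove a node from each of columns $2,5$, and then from each of columns $1,3$. The result is $\rho_{\beta-1}$. Each step uses all columns whose $\ell_u$ lies in one class modulo $p$, so the chain is rigid. In the first removal the numbers $\ell_u$ and $\ell_u-\ell_k$ entering $\Theta$ are congruent to $\beta$ or $-1$. In the second they are congruent to $\beta+1$ or $2$. None is congruent to $0$ or $1$, so both factors $\Theta$ are units. Propositions~\ref{chain} and~\ref{five}(v) give $\nu(\rho_1)\ge\nu(\rho_{p-2})\ge3$.

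\medskip

For necessity, suppose that none of (a)--(e) holds. Then $\sum_t\lfloor m_t/p\rfloor\le2$, and in particular $v(m_t!)=\lfloor m_t/p\rfloor$. If $\sum_tt\lfloor m_t/p\rfloor\le2$, then $\nu(\la)\le2$ by \eqref{james}. Since (d) fails, three cases remain, and in each of them all $m_t<2p$. Note that an interval with one or two elements contributes at most $1$ in Theorem~\ref{upper}.

\emph{There are two singular numbers $2\le t<t'$.} They are not adjacent, as (d) fails. No interval with two elements is heavy, as (b) fails. So a heavy interval other than $\{t\}$ and $\{t'\}$ would make $[t,t']$ heavy. For $t'=t+2$ this gives (c). For $t'>t+2$ it is impossible, because $[t,t']$ splits into $[t,t+1]$, $[t'-1,t']$ and nonsingular numbers. Hence there are only two heavy intervals, and $\nu(\la)\le2$.

\emph{The singular numbers are $1$ and $t\ge2$.} Put $d=m_t-p+1$. Since (b) fails, no $2$-cluster is left after $p$ parts $1$ are deleted. Thus $m_{t+1}+d<p$. Likewise $m_{t-1}+d<p$ if $t>2$, and $m_1+d<2p$ if $t=2$.

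Call $s=i+j-1$ the level of $x_{ij}$, and give $x_{ij}$ the weight $\max((s-t)^2,1)$. The levels in a monomial of $\D_u$ have mean $u$. By convexity, the part of $\D_u$ of least weight is its antidiagonal monomial if $u\ne t$. For $u=t$ it is, up to sign, a tridiagonal determinant $K$. The diagonal entries of $K$ have level $t$, and its off-diagonal entries $b_i,c_i$ $(1\le i<t)$ have levels $t-1,t+1$.

Take the monomial of $K^{m_t}$ containing $(b_ic_i)^d$ for every $i$. Its coefficient counts, up to sign, the sequences of $t-1$ subsets of size $d$ of an $m_t$-set in which neighbours are disjoint. So it is
\[
\pm\binom{p-1+d}{d}\binom{p-1}{d}^{t-2},
\]
of valuation $1$. In the resulting monomial of $P_\la$ the exponent of $x_{11}$ lies in $[p,2p-1]$, and all other exponents are less than $p$. Proposition~\ref{basic}(i) gives $\nu(\la)\le2$.

\emph{There is one singular number $t\ge3$.} Since (c) fails, the only possible heavy intervals are $\{t\}$, $[t-1,t]$ and $[t,t+1]$. Theorem~\ref{upper} gives $\nu(\la)\le2$ if one of them is not heavy. It does so also if $m_t=2p-1$, because then $\{t\}$ contributes $0$.

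It remains to consider the case where all three are heavy and $m_t\le2p-2$. As (e) fails, $m_{t-2}+m_{t-1}$ and $m_{t+1}+m_{t+2}$ are at most $p-2$. Add parts smaller than $t-1$ until $m_{t-2}+m_{t-1}=p-2$ and $m_u=p-1$ for all $u\le t-3$. This does not decrease $\nu$. Now lengthen parts $t-1$ to $t$ until $m_t=2p-1$, which is possible because $[t-1,t]$ is heavy. After each step $0<D_{t-1}<D_{t-2}<p$, and $D_b\equiv D_{t-2}\pmod p$ for $b<t-2$. By Proposition~\ref{shorten}, $\nu$ again does not decrease.

In the final partition $t$ is still the only singular number, $m_t=2p-1$, and each interval with three elements has $m(I)\le3p-3$. We have just seen that such a partition has $\nu\le2$.
\end{proof}

\end{document}
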